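# Sharp hypercube splitting for weighted graphs of positive Bakry–Émery curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a weighted graph satisfy $CD(K,\infty)$ with $K>0$. Let $d$ be its maximal combinatorial degree and $r$ the multiplicity of the eigenvalue $K$. Liu, Münch and Peyerimhoff proved that $r=d$ characterizes the hypercube. We prove that the graph always has a hypercube of dimension at least $3r-2d$ as a Cartesian factor, and we classify the equality cases. We also prove an optimal splitting theorem for weighted graphs of maximal diameter, with no assumption on the weights.

## 1. Introduction

A graph $G=(V,w,m)$ is finite and connected. It has symmetric edge weights $w\ge0$, no loops, and vertex measure $m>0$. Write $x\sim y$ if $w(x,y)>0$, and put
$$q_{xy}=\frac{w(x,y)}{m(x)},\qquad \Delta f(x)=\sum_y q_{xy}(f(y)-f(x)),\qquad \operatorname{Deg}x=\sum_yq_{xy}.$$
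Graphs with the same rates $q$ are identified. *Unweighted* means that every edge has rate $1$. As usual,
$$2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f,\qquad 2\Gamma_2(f,g)=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(\Delta f,g).$$
The condition $CD(K,\infty)$ means that $\Gamma_2(f,f)\ge K\Gamma(f,f)$ for all $f$. For $K>0$ it implies $\lambda_1\ge K$ and $\operatorname{diam}G\le 2\operatorname{Deg}_{\max}/K$; see [5, 6].

The Cartesian product $G_1\square G_2$ has Laplacian $\Delta_1\otimes I+I\otimes\Delta_2$. Let $Q_j$ be the $j$-dimensional hypercube with all rates $K/2$. Throughout:

- $r$ is the multiplicity of $K$ as an eigenvalue of $-\Delta$;
- $d$ and $d_{\min}$ are the largest and smallest values of $\deg x$, the number of neighbours of $x$;
- $k$ is the largest integer such that $G\cong Q_k\square G'$ for some $G'$.

### Previous results

Assume $CD(K,\infty)$ with $K>0$. The main theorem of Liu, Münch and Peyerimhoff [6, Theorem 2.12] characterizes the hypercube among weighted graphs by either of two conditions:

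- $r\ge d$;
- $\operatorname{diam}G=2\operatorname{Deg}_{\max}/K$, and all edge rates are equal.

Liu and Zhou [7] proved an almost rigidity version of the first characterization. Ding, Liu and Zhou [4] proved a volume rigidity theorem.

For *unweighted* graphs, Ding, Liu and Zhou went further. If $r\ge1$, then $r\ge d-1$ already forces a hypercube [2]. Graphs with $r\geq1$ have a bundle structure, after certain edges are deleted in the irregular case [2, 3]. A *regular unweighted* graph with $d/2\le r<d$ satisfies $k\ge 2r-d+1$ [2, Theorem 1.5].

On weighted manifolds, every $K$-eigenfunction splits off a Gaussian line (Cheng and Zhou [1]). I know of no earlier splitting theorem for weighted graphs with $r<d$.

### New results

Let $t=(t_1,t_2,t_3)$ satisfy $1\le t_i<2$ and $t_1+t_2+t_3=4$. Define a bipartite graph $X_t$ on $\{1,2,3\}\times\{+,-\}$ by
$$m(i,\pm)=t_i,\qquad q_{(i,\pm),(j,\mp)}=\tfrac K2\,(t_j-\delta_{ij}).$$
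Its underlying graph is $K_{3,3}$, with one edge removed if some $t_i=1$.

**Theorem A.** *Every weighted graph satisfying $CD(K,\infty)$ with $K>0$ has*
$$k\ge 3r-2d.$$
*Equality holds if and only if $G$ is the Cartesian product of a hypercube and $d-r$ graphs of the form $X_t$, where $t$ may vary from factor to factor.*

Equivalently, if $r\ge d-c$, then $G$ is the product of a hypercube and a graph of maximal degree at most $3c$. The case $c=0$ is the spectral theorem of [6]. The bound is attained for every pair of integers with $2d/3\le r\le d$. In particular, the exact threshold for splitting is $r>2d/3$.

**Theorem B.** *Let a weighted graph satisfy $CD(K,\infty)$ with $K>0$ and have diameter $n=2\operatorname{Deg}_{\max}/K$. Let $o$ be an endpoint of a diameter. Then $r=\deg o=d_{\min}$ and*
$$k\ge 3d_{\min}-2n.$$
*This bound is attained for every pair of integers with $2n/3\le d_{\min}\le n$. Moreover,*
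$$G\cong Q_n\iff d_{\min}\ge n\iff m(y)\le m(o)\text{ for all }y\sim o.$$

Thus the global hypothesis of equal rates in [6] is replaced by a necessary and sufficient condition at one vertex.

The method also removes regularity from the splitting theorem of [2].

**Theorem C.** *Let an unweighted graph satisfy $CD(K,\infty)$ with $K>0$ and $r\ge1$. If it is not a hypercube, then $k\ge 2r-d+1$.*

The proof of Theorem A is self-contained. Theorem B uses one result of [6], and Theorem C uses one result of [3]. Both are stated where they are needed.

## 2. The eigenmap

Rescale $w$ so that $K=2$. Put $R=\Gamma_2-2\Gamma$, which is positive semidefinite at every vertex, and put $E=\ker(\Delta+2)$.

On a Cartesian product, $\Gamma_2$ is the sum of the forms $\Gamma_2$ of the factors and a nonnegative sum of squared mixed differences. So a product satisfies $CD(2,\infty)$ if and only if its factors do. For such products, $r$, $d$, $d_{\min}$, $\operatorname{Deg}_{\max}$ and the diameter are additive. We say that $G$ *splits* if $k\ge1$.

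Identify functions with multiplication operators. For $f\in E$ we have $2\Gamma(f,\cdot)=[\Delta,f]+2f$. Hence, on any weighted graph,
$$4R(f,g)=\big([\Delta,[\Delta,f]]-4f\big)g.\tag{1}$$
Also $\Delta\Gamma(f,f)=2R(f,f)\ge0$. So $\Gamma(f,f)$ is constant and $R(f,f)=0$. Semidefiniteness gives $R(f,\cdot)=0$, that is,
$$[\Delta,[\Delta,f]]=4f\qquad(f\in E).\tag{2}$$

Choose a basis of $E$ that is orthonormal for the constant form $2\Gamma$. It defines a map $\Phi:V\to\mathbb R^r$. Put
$$e_{xy}=\Phi(y)-\Phi(x),\qquad a_{xy}=\sqrt{q_{xy}q_{yx}}.$$
For $x\sim y$ we call $e_{xy}$ an *edge vector at $x$*. It may be zero. The definitions and the diagonal entries of (2) give
$$\sum_y q_{xy}e_{xy}=-2\Phi(x)=\sum_y a_{xy}^2e_{xy},\tag{3}$$
$$\sum_y q_{xy}\,e_{xy}\otimes e_{xy}=I.\tag{4}$$
The off-diagonal entries of (2) give, for $x\ne z$,
$$\sum_y q_{xy}q_{yz}\big(\Phi(x)+\Phi(z)-2\Phi(y)\big)=q_{xz}(\operatorname{Deg}x-\operatorname{Deg}z)\,e_{xz}.\tag{5}$$
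Note that $q_{xy}q_{yz}=a_{xy}a_{yz}\sqrt{m(z)/m(x)}$. A special case of (5) is the following rule.

**Midpoint rule.** If $\operatorname{dist}(x,z)=2$, then $\frac12(\Phi(x)+\Phi(z))$ is the mean of $\Phi(y)$ over the common neighbours $y$, with weights proportional to $a_{xy}a_{yz}$.

This rule and the constancy of $\Gamma(f,f)$ are from [6, Theorem 3.4].

**Lemma 1 (flatness).**

*(a) $\Phi$ maps each triangle into a line and each 4-cycle into an affine plane.*

*(b) Suppose $x\sim y\sim z$ and the three images are not collinear. Then $x\not\sim z$, and every common neighbour of $x,z$ is mapped into the plane of these three points. There is a common neighbour other than $y$.*

*(c) Let $x,y,z,u$ be a 4-cycle with $e_{xy},e_{xu}$ independent. Suppose every other path of length two from $x$ to $z$, or from $y$ to $u$, contains an edge with zero vector. Then $e_{yz}=e_{xu}$.*

*Proof.* (a) Let $j\in\{3,4\}$ and $f_1,\dots,f_{j-1}\in E$. Let $\omega(x_1,\dots,x_j)$ be the determinant with rows $(1,f_1(x_i),\dots,f_{j-1}(x_i))$.

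For $x\neq z$, equation (5) shows that $\sum_y a_{xy}a_{yz}(1,\Phi(y))$ is a linear combination of $(1,\Phi(x))$ and $(1,\Phi(z))$. Therefore, with cyclic indices,
$$\sum_{x_i}a_{x_{i-1}x_i}a_{x_ix_{i+1}}\,\omega(x_1,\dots,x_j)=0.$$
This also holds when $x_{i-1}=x_{i+1}$, since then $\omega=0$.

Expansion along the first column gives $\omega=\sum_i\omega_i$, where $\omega_i$ does not depend on $x_i$. Summing the term $\omega\,\omega_i$ over $x_i$ first, we obtain
$$\sum_{x_1,\dots,x_j}a_{x_1x_2}a_{x_2x_3}\cdots a_{x_jx_1}\,\omega^2=0.$$
All terms are nonnegative, so $\omega$ vanishes on every $j$-cycle. Since the $f_i$ were arbitrary, (a) follows.

(b) This follows from (a) and the midpoint rule.

(c) Taking the wedge product of (5) with $e_{xz}$ gives $\sum_v a_{xv}a_{vz}\,e_{xv}\wedge e_{vz}=0$. Paths containing a zero vector contribute nothing to this sum. By (a), write $e_{xz}=\alpha e_{xy}+\beta e_{xu}$. We use (c) only in the following two situations, and assert it only in these.

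*There are no other paths of length two between either pair.* The midpoint rule for $y,u$ gives $\alpha=\beta>0$. Then $x\not\sim z$ by (b), and the midpoint rule for $x,z$ gives $\alpha+\beta=2$.

*The graph is unweighted.* The wedge identities for $x,z$ and for $y,u$ give $\alpha=\beta$ and $\alpha+\beta=2$.

In both situations $\alpha=\beta=1$. ∎

Call $F\subset V$ *convex* if it contains every geodesic between two of its points.

**Lemma 2.** *Let $f\in E+\mathbb R$. The set where $f$ attains its minimum is convex. On a convex set, every local minimum or maximum of $f$ is global.*

*Proof.* Weight each geodesic $x_0,\dots,x_l$ between two given vertices by $\prod_i a_{x_ix_{i+1}}$. Let $\mu_i$ be the mean of $f(x_i)$. Conditioning on all vertices except $x_i$, the midpoint rule gives $2\mu_i=\mu_{i-1}+\mu_{i+1}$. So $\mu_i$ is an affine function of $i$, and both assertions follow. ∎

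**Lemma 3.** *Let $x\sim y$ and $f\in E$. Suppose $f(y)\ne f(x)$, and $f(u)=f(x)$ for all other neighbours $u$ of $x$. Then $q_{xy}\ge q_{yx}=1$. If $q_{xy}=1$, then $G$ splits.*

*Proof.* Scale $f$ so that $f(y)-f(x)=1$. By (3), $q_{xy}=-2f(x)=q_{xy}q_{yx}$, so $q_{yx}=1$. Moreover,
$$q_{xy}=2\Gamma(f,f)(x)=2\Gamma(f,f)(y)\ge q_{yx}.$$

Suppose equality holds. Then $f(x)=-\frac12$ is a local minimum and $f(y)=\frac12$ is a local maximum. By Lemma 2, $|f|\le\frac12$. The $m$-mean of $f^2$ is $\frac12\Gamma(f,f)=\frac14$. Hence $f=\pm\frac12$ everywhere.

By (5), two distinct vertices of one sign have no common neighbour of the other sign. Together with (3), this shows that each vertex $v$ has exactly one neighbour $v^*$ of the other sign, and that $q_{vv^*}=1$. For distinct $u,v$ of the same sign, (5) applied to $u,v^*$ reads $q_{uv}=q_{u^*v^*}$. Thus $G\cong Q_1\square G'$. ∎

Put $T(x)=\sum_yq_{xy}e_{xy}^{\otimes3}$. For unweighted graphs, this tensor and formula (6) below appear in [3].

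**Lemma 4.** *Let $U\subset\mathbb R^r$ be a subspace with $T(x)-T(y)\in U^{\otimes3}$. Then every edge vector of $G$ lies in $U$ or is orthogonal to $e_{xy}$.*

*Proof.* For $f\in E$, the operator $C_f=[[\Delta,f],f]$ has entries $q_{uv}(f(v)-f(u))^2$. By (2) it commutes with $\Delta$, and $C_f1$ is constant. So the function
$$u\longmapsto\sum_vq_{uv}(f(v)-f(u))^3=(C_ff-f\,C_f1)(u)$$
belongs to $E$. By polarization, so does every component of $T$.

Normalize $m(V)=1$. Then the functions $2\Phi_i$ are orthonormal in $\ell^2(m)$. Expanding $T$ in this basis and using reversibility gives
$$T(x)=-2\sum_{u,v}w(u,v)\,\langle e_{uv},\Phi(x)\rangle\,e_{uv}^{\otimes3}.\tag{6}$$
For $\xi\perp U$, evaluate $T(x)-T(y)$ on $(e_{xy},\xi,\xi)$. This gives
$$0=2\sum_{u,v}w(u,v)\langle e_{uv},e_{xy}\rangle^2\langle e_{uv},\xi\rangle^2.$$
Every term vanishes, which proves the lemma. ∎

## 3. The inequality in Theorem A

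An edge $xy$ with vector $e=e_{xy}$ is *free at $x$* if both of the following hold:

- **(F1)** $e\otimes e$ is not a linear combination of the tensors $e_{xu}\otimes e_{xu}$ with $u\sim x$, $u\ne y$;
- **(F2)** $e$ is not in the span of the vectors of two other edges at $x$.

Condition (F1) implies that $e\neq0$ and that no other nonzero edge vector at $x$ is parallel to $e$.

**Lemma 5.** *Let $xy$ satisfy (F1) at $x$. Let $u$ range over the neighbours of $x$ other than $y$, and $z$ over the neighbours of $y$ other than $x$. Suppose that every nonzero $e_{yz}$ equals some $e_{xu}$, and that $e_{yz}=e_{xu}$ whenever $u\sim z$. Then $G$ splits.*

*Proof.* Put $e=e_{xy}$. None of the vectors $e_{xu},e_{yz}$ equals $\pm e$. A common neighbour $v$ of $x,y$ would have $e_{xv}=0$, by Lemma 1(a) and (F1), and hence $e_{yv}=-e$. So $xy$ lies in no triangle.

Equation (5) for the pairs $x,z$ and $y,u$ now gives
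$$q_{xy}q_{yz}=\sum_uq_{xu}q_{uz},\qquad q_{yx}q_{xu}=\sum_zq_{yz}q_{zu}.\tag{7}$$
The same identities hold with $a$ in place of $q$. Hence
$$a_{xy}\sum_za_{yz}^2e_{yz}=\sum_{u,z}a_{xu}a_{uz}a_{zy}\,e_{xu}=a_{xy}\sum_ua_{xu}^2e_{xu}.$$
Subtracting (3) at $y$ from (3) at $x$ yields $a_{xy}=1$. Subtracting the two instances of (4) and using (F1) yields $q_{xy}=q_{yx}$. So both rates equal $1$.

Let $g$ be the indicator function of $y$ together with all the vertices $z$. Put $\gamma_u=\sum_zq_{uz}$, and let $h$ be any function with $h(x)=0$. Using (7), we compute at $x$:
$$\begin{aligned}
2\Delta\Gamma(g,h)&=\textstyle\sum_zq_{yz}h(z)-\sum_uq_{xu}\gamma_uh(u)-(\operatorname{Deg}x-1)h(y),\\
2\Gamma(g,\Delta h)&=\textstyle\sum_zq_{yz}h(z)-\sum_uq_{xu}h(u)-(\operatorname{Deg}y+1)h(y),\\
2\Gamma(\Delta g,h)&=\textstyle\sum_uq_{xu}(\gamma_u-1)h(u)-2h(y).
\end{aligned}$$
Since $2\Gamma(g,h)(x)=h(y)$, it follows that
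$$4R(g,h)(x)=(\operatorname{Deg}y-\operatorname{Deg}x)h(y)+2\sum_uq_{xu}(1-\gamma_u)h(u).$$
Taking $h=g$ gives $\operatorname{Deg}y\ge\operatorname{Deg}x$. The same computation with $x$ and $y$ exchanged gives the reverse inequality. So $R(g,g)(x)=0$. Therefore $R(g,\cdot)(x)=0$, and every $\gamma_u$ equals $1$.

By (7), we now have $\sum_zq_{yz}e_{yz}^{\otimes3}=\sum_uq_{xu}e_{xu}^{\otimes3}$. Thus $T(x)-T(y)=2e^{\otimes3}$. By Lemma 4 and (F1), every $e_{xu}$ is orthogonal to $e$. Apply Lemma 3 to $f=\langle\Phi,e\rangle$. ∎

The main step is a maximum principle for the function
$$\sigma(x)=\sum_{y:\ e_{xy}\ne0}a_{xy}^2.$$

**Proposition 6.** *If $x$ maximizes $\sigma$ and some edge $xy$ is free at $x$, then $G$ splits.*

*Proof.* For every vertex $v$ write $\bar v=e_{xv}$. Put $e=\bar y$ and
$$N=\{u\sim x:\ u\ne y,\ \bar u\ne0\}.$$
For $u\in N$, let $\Pi_u$ be the plane spanned by $e$ and $\bar u$. Define a linear functional on $\Pi_u$ by $\ell_u(e)=1$ and $\ell_u(\bar u)=0$. By (F2),
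$$\ell_u(\bar v)=0\quad\text{whenever }v\sim x,\ v\ne y,\ \bar v\in\Pi_u.\tag{8}$$

Let $Z_u$ be the set of common neighbours $z$ of $y,u$ with $\bar z\ne0$, and put $Z=\bigcup_{u\in N}Z_u$. Fix $z\in Z_u$. By Lemma 1(a), $\bar z\in\Pi_u$. The vector $\bar z$ is independent of at least one of $e,\bar u$. So by Lemma 1(b), $z\not\sim x$ and every common neighbour $v$ of $x,z$ has $\bar v\in\Pi_u$. The midpoint rule and (8) give
$$\ell_u(\bar z)=s_z:=\frac{2a_{xy}a_{yz}}{\sum_va_{xv}a_{vz}}\in(0,2).$$

*Claim: every common neighbour $u'\neq y$ of $x,z$ has $\bar u'=\bar u$.*

Otherwise $\bar u,\bar z,\bar u'$ are not collinear. Since $\ell_u(\bar z)>0$, Lemma 1(b) and the midpoint rule give a common neighbour $v$ of $u,u'$ with $\bar v\in\Pi_u$ and $\ell_u(\bar v)<0$. Apply the same two facts to the path $x\sim u\sim v$. They express $\bar v/2$ as a mean of edge vectors at $x$ lying in $\Pi_u$. By (8), $\ell_u$ is nonnegative on all such vectors. This contradiction proves the claim.

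Consequently,
$$e_{yz}=(s_z-1)e+(2-s_z)\bar u\ne0,\qquad \sum_{v\in N}a_{xv}a_{vz}=a_{xy}a_{yz}\frac{2-s_z}{s_z}.\tag{9}$$

Next apply $\ell_u$ to the midpoint rule for $y,u$. The common neighbours outside $Z_u$ include $x$, and all have the same image as $x$. Therefore
$$a_{xy}a_{xu}\le\sum_{z\in Z_u}a_{yz}a_{zu}(2s_z-1).$$
Multiply by $a_{xu}/a_{xy}$, sum over $u\in N$, and use (9):
$$\begin{aligned}
\sigma(x)-a_{xy}^2&\le\sum_{z\in Z}a_{yz}^2\frac{(2s_z-1)(2-s_z)}{s_z}\\
&=\sum_{z\in Z}a_{yz}^2\Big(1-\frac{2(s_z-1)^2}{s_z}\Big)\le\sigma(y)-a_{xy}^2.
\end{aligned}$$
Since $\sigma(x)$ is maximal, equality holds throughout. So every $s_z$ equals $1$, and $Z$ contains every neighbour $z\ne x$ of $y$ with $e_{yz}\ne0$.

For $z\in Z$, the claim and (9) give $e_{yz}=e_{xu}$ for every common neighbour $u\neq y$ of $x,z$. Any other neighbour $z\ne x$ of $y$ has $e_{yz}=0$. It has no neighbour in $N$, because $\bar z=e\ne0$ and $z\notin Z$. So the hypotheses of Lemma 5 hold. ∎

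**Lemma 7.** *Suppose no edge is free at $x$. For a subspace $U\subset\mathbb R^r$ put*
$$\operatorname{ex}(U)=\#\{u\sim x:\ e_{xu}\in U\}-\tfrac32\dim U.$$
*Then $\operatorname{ex}(U)\le\deg x-\frac32r$ for every $U$. In particular, $\deg x\ge\frac32r$.*

*Proof.* It suffices to enlarge any proper subspace $U$ without decreasing $\operatorname{ex}$. By (4), some edge vector $e$ at $x$ lies outside $U$.

Suppose $e$ violates (F2). Add the three vectors involved to $U$. The dimension grows by some $j\in\{1,2\}$. The nonzero classes of these vectors modulo $U$ are linearly dependent. So the count grows by at least $j+1\ge\frac32j$.

Suppose $e$ violates (F1). Reduce the relation modulo $U$ and sort its terms by sign. We obtain
$$\sum_{u\in A}\alpha_u[e_{xu}]^{\otimes2}=\sum_{u\in B}\alpha_u[e_{xu}]^{\otimes2}\ne0,$$
where $A,B$ are disjoint, all $\alpha_u>0$, and all the classes are nonzero. The range of each side is the span of its vectors. So both families span the same subspace, say of dimension $j$. Adding them to $U$ raises the dimension by $j$ and the count by at least $2j$. ∎

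Now write $G=Q_k\square G'$, where $G'$ does not split. Apply Proposition 6 and Lemma 7 to $G'$. They give $d-k\ge\frac32(r-k)$, which is the inequality $k\ge3r-2d$.

## 4. Equality in Theorem A

### The graphs $X_t$

The graph $X_t$ has $\operatorname{Deg}\equiv3$. If $\sum_i t_ic_i=0$, then $f(i,\pm)=\pm c_i$ has eigenvalue $2$, and $(i,\pm)\mapsto c_i$ has eigenvalue $4$. The remaining eigenvalues are $0$ and $6$. So $r=2$ and $d=3$.

We check $CD(2,\infty)$. For the first of these functions $f$, the entries of $[\Delta,[\Delta,f]]$ between opposite sides vanish. Its entry at $(i,\pm),(l,\pm)$ is
$$\pm\sum_j(t_j-\delta_{ij})(t_l-\delta_{jl})(c_i+c_l+2c_j)=\pm4c_i\delta_{il}.$$
By (1), $E+\mathbb R$ lies in the kernel of $R$. Every function on one side of $X_t$ extends to an element of $E+\mathbb R$. So at $x=(i,\pm)$ it suffices to test functions $g$ that vanish on the opposite side. For such $g$,
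$$\Gamma_2(g,g)(x)=\tfrac14\sum_{y,z}q_{xy}q_{yz}(g(x)+g(z))^2\ge(2t_i+1)g(x)^2\ge3g(x)^2=2\Gamma(g,g)(x).$$
The first inequality keeps only the terms with $z=x$.

No edge of $X_t$ has both rates equal to $1$. Hence the product of $Q_j$ with $l$ graphs of the form $X_t$ has
$$k=j,\qquad r=j+2l,\qquad d=j+3l.$$
It therefore attains equality.

### The converse

By induction, it suffices to prove the following: *if $G$ does not split and $2d=3r>0$, then $G\cong X_t\square G'$ for some $t$ and $G'$.* Let $x$ maximize $\sigma$.

**Step 1: the edges at $x$.** By Proposition 6 and Lemma 7, $\deg x=d$ and $\operatorname{ex}(U)\le0$ for all $U$. So the edge vectors at $x$ are nonzero and pairwise nonparallel. A plane contains at most three of them, and a 3-space contains at most four.

Their tensor squares are linearly independent. Indeed, as in Lemma 7, a relation would put $2j$ of the vectors in a space of dimension $j$. So every edge at $x$ satisfies (F1) and violates (F2).

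It follows that the vectors form $r/2$ disjoint coplanar triples, and that $\mathbb R^r$ is the direct sum of their planes. These planes are mutually orthogonal. To see this, let $\xi$ lie in one of them. By (4), the sum $\sum q_{xu}\langle\xi,e_{xu}\rangle e_{xu}$ over any other triple vanishes. Now take its inner product with $\xi$.

Fix one of the planes $\Pi$, with corresponding neighbours $y_1,y_2,y_3$ and vectors $e_i=e_{xy_i}$. Let $B\subset\Pi^\perp$ be the set of the other $d-3$ edge vectors at $x$. A *$\Pi$-edge* is an edge whose vector lies in $\Pi\setminus\{0\}$. Let $W$ be the component of $x$ in the graph of $\Pi$-edges.

For each $b\in B$, every $v\in W$ has an edge vector in $(\Pi+\mathbb Rb)\setminus\Pi$. This holds at $x$. If $vu$ is such an edge and $vv'$ is a $\Pi$-edge, then Lemma 1(b) and the midpoint rule for $u,v'$ give such an edge at $v'$. These $d-3$ sets are disjoint. So **each vertex of $W$ has at most three edges with vector in $\Pi$.**

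**Step 2: $W$ has six vertices.** Call $z$ a *corner* if $e_{xz}\ne0$ and $z$ is adjacent to at least two of the $y_i$. By Lemma 1, a corner lies in $W$, and its common neighbours with $x$ are among the $y_i$. Each $y_i$ is adjacent to at most two corners.

For $i\ne j$, the midpoint rule expresses $e_i+e_j$ as a positive combination of the vectors $e_{xz}$ of the corners adjacent to $y_i$ and $y_j$. So each pair $y_i,y_j$ has a corner. There are at least two corners, because the three sums $e_i+e_j$ are not all parallel.

Suppose $y_i$ is adjacent to two corners. Apart from these and $x$, it then has exactly one neighbour $z_b$ for each $b=e_{xu}\in B$. By Lemma 1(b), the common neighbours of $y_i,u$ are exactly $x,z_b$, and those of $x,z_b$ are exactly $y_i,u$. By Lemma 1(c), $e_{y_iz_b}=b$. Restricting (4) to $\Pi^\perp$ and using the independence of the tensors $b\otimes b$ gives $q_{y_iz_b}=q_{xu}$. Therefore
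$$T(x)-T(y_i)\in\Pi^{\otimes3}.\tag{10}$$

Suppose no corner is adjacent to all three $y_i$. Then each pair has exactly one corner, and each $y_i$ has two. Lemma 1(c) applies to the 4-cycles through these corners as well. So $xy_1$ satisfies the hypotheses of Lemma 5, and $G$ splits. This is a contradiction.

Hence there is a corner $z$ adjacent to all the $y_i$. After relabelling, there is a second corner $z'$ adjacent to $y_1,y_2$. By (10) for $i=1,2$ and Lemma 4, **every edge vector of $G$ lies in $\Pi$ or in $\Pi^\perp$.**

The vertices $x,z,y_1,y_2$ already have three edges with vector in $\Pi$. So do $y_3$ and $z'$ if they are adjacent. Suppose they are not adjacent.

- If there were a further $\Pi$-edge $y_3v$, Lemma 1(b) would put $\Phi(x)$ and $\Phi(z)$ on the line through $\Phi(y_3),\Phi(v)$. The midpoint rule for $y_1,y_3$ would put $\Phi(y_1)$ on this line too.
- If there were a further $\Pi$-edge $z'v$, then in the same way $\Phi(y_1),\Phi(y_2),\Phi(z')$ would be collinear. The midpoint rule for $x,z'$ would put $\Phi(x)$ on their line.

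Both conclusions contradict the fact that the $e_i$ are pairwise nonparallel. So $W$ induces a bipartite graph with sides $\{x,z,z'\}$ and $\{y_1,y_2,y_3\}$, with at most one edge missing.

**Step 3: $W\cong X_t$.** Let $\Psi=(\Psi_1,\Psi_2)$ be the orthogonal projection of $\Phi$ to $\Pi$, in orthonormal coordinates. With the notation of the proof of Lemma 4, put $C=C_{\Psi_1}+C_{\Psi_2}$. Then $[C,\Delta]=0$ and $C1=2$. The operators $C$ and $[\Delta,\Psi_\alpha]$ are supported on $\Pi$-edges.

Let $L$ and $C_W$ be the $W\times W$ blocks of $\Delta$ and $C$. Then $[L,C_W]=0$ and $[L,[L,\Psi_\alpha]]=4\Psi_\alpha$. Let $\varepsilon=\pm1$ be the sign function of the bipartition of $W$. By Perron–Frobenius, $1$ and $\varepsilon$ span simple eigenspaces of $C_W$. So they are eigenvectors of $L$.

Consequently the diagonal of $L$ is constant, and its off-diagonal part $A$ has constant row sum $D$. By (3) and (4), on $W$ we have
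$$A\Psi=(D-2)\Psi,\qquad A\big(\Psi\otimes\Psi-\tfrac14I\big)=(D-4)\big(\Psi\otimes\Psi-\tfrac14I\big).$$
The three points $\Psi(y_i)$ are distinct, so $\Psi\otimes\Psi$ is not constant on that side. Thus the eigenvalue $D-4$ has an eigenvector that is not a multiple of $\varepsilon$, and so $D-4>-D$.

The spectrum of $A$ is symmetric. It therefore consists of $\pm D$ and the double eigenvalues $\pm(D-2)$. Hence $D-4=2-D$, that is, $D=3$.

The two sides of $W$ have equal mass, which we normalize to $4$. Let $\operatorname{pr}_1$ and $\operatorname{pr}_\varepsilon$ be the orthogonal projections onto $1$ and $\varepsilon$ in $\ell^2(W,m)$. Put
$$J=4(\operatorname{pr}_1-\operatorname{pr}_\varepsilon)-A.$$
On the eigenspaces of $A$ for $3,1,-1,-3$, the operator $J$ acts as $1,-1,1,-1$. The identity $[A,[A,\Psi_\alpha]]=4\Psi_\alpha$ shows that $\Psi_\alpha$ only connects eigenspaces whose eigenvalues differ by $2$. So $J\Psi_\alpha=-\Psi_\alpha J$.

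Thus $J_{uv}\ne0$ only if $u,v$ lie on opposite sides and $\Psi(v)=-\Psi(u)$. Since the $\Psi(y_i)$ are distinct, $J1=1$ and $J^2=I$, the matrix $J$ is a permutation exchanging the sides. It is self-adjoint, so it preserves $m$.

Label its orbits $\{(i,+),(i,-)\}$ and put $t_i=m(i,\pm)$. The entries of $A$ between the two sides are then $t_j-\delta_{ij}$. So $t_i\ge1$, with equality for at most one $i$. Hence all $t_i<2$, and $W\cong X_t$.

We also have $\Psi(i,\pm)=\pm v_i$, where the $v_i$ span $\Pi$, and $\sum_i t_iv_i=0$ because $\Psi\perp\varepsilon$. Each $t_i$ is smaller than the sum of the other two. So these six points are the distinct vertices of a convex hexagon.

**Step 4: the product.** Let $W'$ be another component of the graph of $\Pi$-edges that is joined to $W$ by an edge. Let $M$ be the $W'\times W$ block of $\Delta$. Since $C_{W'}M=MC_W$, the function $M1$ is a positive constant $c$.

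Edges between components preserve $\Psi$, which is injective on $W$. So each $v\in W'$ has exactly one neighbour $p(v)\in W$, with rate $c$, and $\Psi\circ p=\Psi$. The relation $C_{W'}M=MC_W$ becomes
$$\sum_{u'\in p^{-1}(u)}q_{vu'}=q_{p(v)u}\qquad(u\ne p(v)).\tag{11}$$
Hence $p$ is onto and maps $\Pi$-edges to edges.

Take two vertices at distance two in the $\Pi$-edge graph on $W'$. As $W$ is bipartite, no path of length two between them in $G$ has exactly one $\Pi$-edge. Paths with no $\Pi$-edge contribute zero to the projection of (5) onto $\Pi$. So $\Psi$ obeys the midpoint rule within the $\Pi$-edge graph on $W'$, and the proof of Lemma 2 applies there.

Each fibre of $p$ is the minimum set of a linear function of $\Psi$. It is therefore connected by $\Pi$-edges, so it is a single vertex. By (11), $p$ is an isomorphism.

Repeating this argument shows that all components are copies of $X_t$, identified by $\Psi$. Between two components, only corresponding vertices are joined, and all at the same rate. Thus $G\cong X_t\square G'$. This completes the proof of Theorem A. ∎

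## 5. Proof of Theorem B

Here $n=\operatorname{Deg}_{\max}$. Put $\rho=\operatorname{dist}(o,\cdot)$. By [6, Theorem 2.4], maximal diameter implies that $G$ is bipartite, that $\operatorname{Deg}\equiv n$, and that $\Delta\rho=n-2\rho$.

**The multiplicity.** We use the familiar $\mathfrak{sl}_2$ argument for graded graphs (compare [8]). Put $A=\Delta+n$ and $f=2\rho-n\in E$. By (2), $[A,[A,f]]=4f$. Since $f$ changes by $\pm2$ along every edge, also $[f,[f,A]]=4A$. With $S=\frac14[A,f]$, these relations give
$$e^{\theta S}Ae^{-\theta S}=A\cos\theta-f\sin\theta.$$
Taking $\theta=\pi/2$ shows that $-\Delta$ is similar to multiplication by $2\rho$. So $r=\deg o$. By (4) we have $r\le d_{\min}$, so $r=d_{\min}$.

**Coordinates.** Let $y_1,\dots,y_r$ be the neighbours of $o$, and put $n_i=q_{oy_i}$. By (4), the vectors $e_{oy_i}$ form a basis of $\mathbb R^r$. So there are unique $\phi_i\in E+\mathbb R$ with $\phi_i(o)=0$ and $\phi_i(y_j)=\delta_{ij}$. They satisfy
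$$\sum_i\phi_i=\rho,\qquad \Delta\phi_i=n_i-2\phi_i,\qquad 2\Gamma(\phi_i,\phi_j)=n_i\delta_{ij}.\tag{12}$$
Lemma 2 gives $\phi_i\ge0$. Lemma 3 gives $q_{y_io}=1$ and $n_i=m(y_i)/m(o)\ge1$. It also shows that $G$ splits if some $n_i=1$.

Removing a factor $Q_1$ preserves maximality of the diameter and lowers both $n$ and $r$ by one. So to prove the inequality it suffices to show that $n\ge\frac32r$ when all $n_i>1$.

For $I\subset\{1,\dots,r\}$ put
$$F_I=\{v:\ \phi_j(v)=0\text{ for all }j\notin I\},\qquad h(I)=\max_{F_I}\rho.$$
Each $F_I$ contains $o$ and is convex by Lemma 2. Also $h(\emptyset)=0$ and $h(\{1,\dots,r\})=n$.

**Lemma 8.** *Let $j\notin I$ and $I'=I\cup\{j\}$. Then $h(I')\ge h(I)+1$. If equality holds, then $\phi_j\le1$ on $F_{I'}$.*

*Proof.* Choose $x\in F_I$ with $\rho(x)=h(I)$. Let $Y$ be the set of neighbours of $x$ on which $\phi_j>0$. Evaluating the last identity in (12) at $x$ shows that $Y$ is nonempty and contained in $F_{I'}$. By convexity, every neighbour of $x$ that is closer to $o$ lies in $F_I$. So $\rho=h(I)+1$ on $Y$, which proves the inequality.

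Suppose $h(I')=h(I)+1$. If $Y$ contained two vertices, all their common neighbours would lie in $F_{I'}$, and hence on the level $h(I)$. This contradicts the midpoint rule for $\rho$. So $Y=\{y\}$. By (12),
$$q_{xy}\phi_j(y)=n_j=q_{xy}\phi_j(y)^2,$$
and so $\phi_j(y)=1$.

Let $z\ne x$ be a neighbour of $y$ in $F_{I'}$. Then $\rho(z)=\rho(x)$. All common neighbours of $x,z$ lie in $F_{I'}$. Those other than $y$ lie in $F_I$, and hence on the level $h(I)-1$. The midpoint rule for $\rho$ shows that $y$ has relative weight $\frac12$. The midpoint rule for $\phi_j$ then gives $\phi_j(z)=1$.

Thus $y$ is a local maximum of $\phi_j$ on $F_{I'}$. Lemma 2 finishes the proof. ∎

Assume that all $n_j>1$. We have $\Delta\phi_j(y_j)=n_j-2>-1$, while the edge from $y_j$ to $o$ contributes exactly $-1$. So some $z\sim y_j$ has $\phi_j(z)>1$.

By Lemma 1(b), $z$ is adjacent to at most two of the $y_i$. By the midpoint rule, $\phi_i(z)=0$ unless $z\sim y_i$. Hence there is an index $\iota(j)$, possibly equal to $j$, such that $\phi_j$ exceeds $1$ somewhere on $F_{\{j,\iota(j)\}}$.

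In one of the two orders $1,\dots,r$ and $r,\dots,1$, at least half of the indices $j$ have $\iota(j)$ no later than $j$. Add the indices to $I$ one at a time in that order. By Lemma 8, each step raises $h$ by at least $1$, and at least $r/2$ steps raise it by at least $2$. Therefore $n\ge\frac32r$, as required.

For the stated equivalences, suppose that $m(y_i)\le m(o)$ for all $i$. Then $n=\sum_i n_i\le d_{\min}$. If $d_{\min}\ge n$, the inequality just proved gives $k\ge n$, so $G\cong Q_n$. Finally, $Q_n$ has constant measure.

For sharpness, take $X=X_{(1,3/2,3/2)}$. It has $\operatorname{Deg}\equiv3$, diameter $3$ and minimal degree $2$. The product of $Q_j$ and $l$ copies of $X$ has maximal diameter, with $n=j+3l$, $d_{\min}=j+2l$ and $k=j$. ∎

## 6. Proof of Theorem C

After our rescaling all rates equal $2/K$. Since $r\ge1$, equation (3) forces $K=2$, as was shown in [2]. After removing the factor $Q_k$, it suffices to prove $d\ge2r+1$ for an unweighted graph that has at least two vertices and does not split. This is clear if $r=0$, so assume $r\ge1$.

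Let $H$ be a component of the graph formed by the edges with nonzero vector. We use [3, Theorem 1.5]. It gives a vertex $p$ of $H$, of degree $D$ in $H$, whose distance layers $L_0,\dots,L_D$ in $H$ have the following properties, with all neighbours taken in $H$.

- Each vertex of $L_j$ has $j$ neighbours in $L_{j-1}$, none in $L_j$, and $D-j$ in $L_{j+1}$.
- For $1\le j\le D-1$, two distinct vertices of $L_j$ have equally many common neighbours in $L_{j-1}$ and in $L_{j+1}$. This number is $0$ or $1$.

Write $L_1=\{y_1,\dots,y_D\}$ and $e_i=e_{py_i}$. For $i\ne j$, the vertices $y_i,y_j$ have a unique common neighbour $z_{ij}\in L_2$. The neighbours of $y_i$ in $H$ are exactly $p$ and the vertices $z_{ij}$.

Suppose some $e_i$ is parallel to no other $e_j$. The unweighted case of Lemma 1(c) gives $e_{y_iz_{ij}}=e_j$ for all $j\ne i$. Hence $T(p)-T(y_i)=2e_i^{\otimes3}$. By Lemmas 4 and 3, $G$ splits, which is a contradiction.

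So each direction occurs at least twice among the $e_i$. These vectors span $\mathbb R^r$, so $D\ge2r$.

If $d=D$, then $G=H$, and $G$ has maximal diameter $D$. By Theorem B it is then a hypercube, again a contradiction. Therefore $d\ge D+1\ge2r+1$. ∎
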